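\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\U}{U}

\begin{document}

\title{Optimal spectral conditions for irreducible restrictions\\
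and for the Borchers--Arveson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a locally compact abelian group $T$ act continuously on a topological group $G$. For $T=\R$, Neeb proved that irreducible positive energy representations of $G\rtimes T$ restrict irreducibly to $G$. We determine, for every $T$, all spectra which force this conclusion: they are the closed subsets of $\widehat T$ without a non-zero period. We then solve the corresponding problem for arbitrary representations by finding all closed sets which can replace the half line in the Borchers--Arveson Theorem. These are the sets containing neither a coset of a non-trivial subgroup nor the difference of two bounded perturbations of an IP set with unbounded generators. In particular, a real algebraic subset of $\R^d$ has this property if and only if it contains no line. No separability assumptions are made.\\
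{\em Keywords:} covariant representation, spectrum condition, Borchers--Arveson Theorem, inner action, IP set\\
{\em MSC2020:} 22D10, 22A25, 46L55, 46L40
\end{abstract}

\section*{Introduction}

Suppose that a locally compact abelian group $T$ acts continuously by automorphisms $\alpha_t$ on a topological group $G$. A continuous unitary representation of $G^\sharp:=G\rtimes_\alpha T$ has the form $\pi^\sharp(g,t)=\pi(g)U_t$, and the spectrum $\Spec(U)$ is a closed subset of the dual group $\Gamma:=\widehat T$. Neeb's Irreducibility Theorem (\cite[Thm.~2.5]{Ne14}; Theorem~1.5 in the arXiv version) says that, for $T=\R$ and $\Spec(U)\subseteq[0,\infty)$, the irreducibility of $\pi^\sharp$ implies that of $\pi$.

Behind it stands the Borchers--Arveson Theorem (\cite{Bo66}, \cite{Ar74}): if a unitary one-parameter group with non-negative spectrum normalizes a von Neumann algebra $\cM$, then the same automorphisms are implemented by such a group inside $\cM$. This also yields a form of Neeb's theorem for reducible positive energy representations, namely that $\pi$ has an extension to $G^\sharp$ with the same commutant as $\pi$ (\cite{JN21}, \cite[\S 2.1]{NR21}). Later work treats minimal implementing groups (\cite{BGN17}), ground states (\cite{NR21}) and semibounded representations of non-abelian Lie groups (\cite{GN18}). These refinements keep a lower bound for the energy. In this paper we remove it and find the exact spectral condition for each of the two theorems.

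The first answer is simple. If $\pi^\sharp$ is a factor representation, then $U_t\in\pi(G)''$ for every $t$ annihilated by the periods of $\Spec(U)$ (Theorem~\ref{thm:irr}). Thus irreducibility passes to $G$ as soon as $\Spec(U)$ has no non-zero period, as is the case for the spectrum $(-\infty,-m]\cup[m,\infty)$, $m>0$, of the free Dirac operator. Conversely, every non-empty closed set with a non-zero period is the spectrum of a counterexample (Theorem~\ref{thm:sharp}).

For arbitrary representations a second obstruction appears, which is not detected by factor representations. Recall that the {\it IP set} generated by a sequence $(\lambda_k)$ consists of all sums $\sum_{k\in I}\lambda_k$ over finite sets $I$. Our main result (Theorem~\ref{thm:BA}) asserts that the Borchers--Arveson Theorem holds for all $U$ with spectrum in a closed set $S\subseteq\Gamma$ if and only if $S$ contains no coset of a non-trivial subgroup and no set $A-B$, where $A$ and $B$ are bounded perturbations of the IP set generated by one unbounded sequence. The inner implementing group $V$ can then be chosen with $\Spec(V)\subseteq\Spec(U)$.

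In Section~\ref{sec:ex} we evaluate this condition. It holds for a half line together with a sequence of negative numbers whose gaps tend to infinity. For a real algebraic set in $\R^d$ it means that the set contains no line, so that it holds for the mass hyperboloid with both signs of the energy. For the circle group it becomes the condition by which Host and Parreau characterized the Rajchman sets of integers (\cite{HP79}).

The proofs use Arveson's spectral subspaces (\cite{Ar74}), but not the Borchers--Arveson Theorem itself. Theorem~\ref{thm:irr} adapts the classical argument showing that the spectrum of an ergodic action, or more generally the Connes spectrum, is a group (\cite{Co73}, \cite{St74}, \cite{Ol75}). The idea of proving innerness by passing to invariant corners with small spectrum goes back to Connes and Borchers (\cite{Co73}, \cite{Bo74}; see also \cite{IN76}), whose criteria are expressed in terms of the action on the algebra. To obtain a criterion in terms of $\Spec(U)$ alone, we introduce in Section~\ref{sec:groupoid} a groupoid over the Gelfand space of the center of $\pi^\sharp(G^\sharp)''$, together with an equivariant family of subsets of $\Spec(U)$. A recurrence argument in the style of Glimm (\cite{Gl61}) produces either a set $A-B$ as above or a compact reduction of the groupoid. In the second case we construct $V$ with Gleason's selection theorem (\cite{Gl58}).

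\medskip
{\bf Notation:} Hilbert spaces are non-zero and unitary representations are strongly continuous. We write $T$ multiplicatively, with identity $e$, and $\Gamma$ additively, and we put $\widehat f(\gamma):=\int_T f(t)\gamma(t)\,dt$ for $f\in L^1(T)$. A unitary representation $U$ of $T$ has a regular spectral measure $P$ with $U_t=\int_\Gamma\gamma(t)\,dP(\gamma)$. Its support is $\Spec(U)$, and $\cH_U(E):=P(E)\cH$. The same notation is used for the spectral subspaces of a single unitary operator. The closed linear span of $X\subseteq\cH$ is denoted $[X]$.

\tableofcontents

\section{The groupoid of a covariant pair}\label{sec:groupoid}

\begin{defn}
A {\it covariant pair} $(\cM,U)$ consists of a von Neumann algebra $\cM\subseteq B(\cH)$ and a unitary representation $U$ of $T$ on $\cH$ with $U_t\cM U_t^*=\cM$ for all $t$. We put
\[ \cN:=\cM',\qquad \cM^\sharp:=(\cM\cup U_T)'',\qquad \cZ:=\cM^\sharp\cap(\cM^\sharp)'\subseteq\cN. \]
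An {\it inner implementation} of the pair is a unitary representation $V\colon T\to\U(\cM)$ with $\Ad V_t=\Ad U_t$ on $\cM$.
\end{defn}

\begin{rem}\label{rem:group}
A representation $\pi^\sharp$ of $G^\sharp$ gives the covariant pair $(\pi(G)'',U)$, for which $\cM^\sharp=\pi^\sharp(G^\sharp)''$. Every covariant pair arises in this way. Indeed, the elements of $\cM$ with a norm continuous orbit under $\Ad U$ form a unital $C^*$-algebra. It is weakly dense in $\cM$ because it contains all averages $\int f(t)U_txU_t^*\,dt$. Its unitary group $G$ is a Banach--Lie group on which $T$ acts continuously, and we take for $\pi$ the inclusion.
\end{rem}

We fix a covariant pair and consider the action $\beta_t:=\Ad U_t$ on $\cN$. For a compact set $K\subseteq\Gamma$, the spectral subspace $\cN(K)$ consists of all $x\in\cN$ such that $\int f(t)\beta_t(x)\,dt=0$ whenever $\widehat f$ vanishes near $K$. We use the following standard facts (\cite{Ar74}, \cite[Ch.~8]{Pe79}), where $K,L,K_j$ are compact:
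\begin{description}
\item[\rm(S1)] $\cN(K)$ is $\beta$-invariant, $\cN(K)^*=\cN(-K)$, $\cN(K)\cN(L)\subseteq\cN(K+L)$, and $\cN(\{0\})=(\cM^\sharp)'$.
\item[\rm(S2)] $\cN(K)\cH_U(O)\subseteq\cH_U(O+K)$ for every open set $O\subseteq\Gamma$.
\item[\rm(S3)] The union of all $\cN(K)$ is weakly dense in $\cN$. If the interiors of $K_1,\dots,K_n$ cover $K$, then $\cN(K)\subseteq\sum_j\cN(K_j)$.
\end{description}
We write $\cZ=C(\Omega)$ with a compact space $\Omega$ and identify the projections of $\cZ$ with the clopen subsets of $\Omega$. They form a basis of the topology.

\begin{defn}
Let $\cR\subseteq\Omega\times\Gamma\times\Omega$ be the set of all $(\omega',\gamma,\omega)$ such that
\[ q'\cN(L)q\ne\{0\} \]
for all clopen sets $q'\ni\omega'$, $q\ni\omega$ and all compact neighborhoods $L$ of $\gamma$. We call such a triple an {\it arrow from $\omega$ to $\omega'$ of degree $\gamma$}. The set $\cR$ is closed. For a projection $p\in\cZ$ we put $\cR_p:=\cR\cap(p\times\Gamma\times p)$.
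\end{defn}

For a compact set $K$ and a projection $q\in\cZ$, the subspace $[\cN(K)q\cH]$ is invariant under $\cM$, $U_T$ and $(\cM^\sharp)'$ by (S1). The projection $r(K,q)$ onto this subspace therefore lies in $\cZ$.

\begin{lem}\label{lem:groupoid}
Let $K\subseteq\Gamma$ be compact and let $q,q'\in\cZ$ be projections.
\begin{description}
\item[\rm(i)] If $q'\cN(K)q\neq\{0\}$, then $\cR$ meets $q'\times K\times q$.
\item[\rm(ii)] Every $\omega'\in r(K,q)$ is the end point of an arrow starting in $q$ with degree in $K$. Conversely, every arrow starting in $q$ with degree in the interior of $K$ ends in $r(K,q)$.
\item[\rm(iii)] $\cR$ is a groupoid: it contains all $(\omega,0,\omega)$, and if it contains $(\omega'',\gamma',\omega')$ and $(\omega',\gamma,\omega)$, then it contains $(\omega,-\gamma,\omega')$ and $(\omega'',\gamma'+\gamma,\omega)$.
\end{description}
\end{lem}

\begin{proof}
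(i) Suppose that $\cR$ misses $q'\times K\times q$, and fix $\gamma\in K$. We cover $q'\times q$ by finitely many clopen boxes $q_j'\times q_j$ with $q_j'\cN(L_j)q_j=\{0\}$ for compact neighborhoods $L_j$ of $\gamma$. There are finite clopen partitions of $q'$ and $q$ whose product refines this cover. Hence $q'\cN(L_\gamma)q=\{0\}$ for $L_\gamma:=\bigcap_jL_j$. The interiors of finitely many $L_\gamma$ cover $K$, so that $q'\cN(K)q=\{0\}$ by (S3).

(ii) If $\omega'\in r(K,q)$, then $q'\cN(K)q\ne\{0\}$ for every clopen $q'\ni\omega'$. By (i), the compact sets $\cR\cap(q'\times K\times q)$ are non-empty. They form a filter basis, so they have a common point, which is the required arrow. The converse follows from $(\1-r(K,q))\cN(K)q=\{0\}$.

(iii) The assertions on units and inverses follow from (S1). For the composition, let $q\ni\omega$ and $q''\ni\omega''$ be clopen and let $L,L'$ be compact neighborhoods of $\gamma,\gamma'$. By (ii), $\omega'\in r(L,q)\cap r(-L',q'')$. Thus $\cN(L)q\cH$ and $\cN(L')^*q''\cH$ are not orthogonal, and $q''\cN(L'+L)q\ne\{0\}$. Every neighborhood of $\gamma'+\gamma$ contains such a set $L'+L$.
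\end{proof}

For an open set $O\subseteq\Gamma$, the subspace $[\cM\cH_U(O)]$ is also invariant under $\cM$, $U_T$ and $(\cM^\sharp)'$. Let $z(O)\in\cZ$ be the projection onto it.

\begin{defn}
The {\it fiber spectrum} at $\omega\in\Omega$ is
\[ F(\omega):=\{\chi\in\Gamma : \omega\in z(O)\text{ for every open }O\ni\chi\}\subseteq\Spec(U). \]
\end{defn}

\begin{lem}\label{lem:fiber}
{\rm(a)} If $O$ is open and relatively compact and $\omega\in z(O)$, then $F(\omega)\cap\overline O\neq\emptyset$.

{\rm(b)} If $(\omega',\gamma,\omega)\in\cR$, then $F(\omega')=F(\omega)+\gamma$.

{\rm(c)} If $\Spec(U)$ contains no coset of a non-trivial subgroup and $\omega$ is as in {\rm(a)}, then every arrow from $\omega$ to $\omega$ has degree $0$.
\end{lem}

\begin{proof}
(a) Otherwise $\overline O$ is covered by finitely many open sets $O_j$ with $\omega\notin z(O_j)$. This contradicts $z(O)\subseteq\bigcup_jz(O_j)$.

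(b) Let $\chi\in F(\omega)$ and let $O'\ni\chi+\gamma$ be open. Choose an open set $O\ni\chi$ and a compact neighborhood $L$ of $\gamma$ with $O+L\subseteq O'$. Since $\cN$ commutes with $\cM$, (S2) gives $r(L,z(O))\subseteq z(O')$. Now $\omega'\in z(O')$ by Lemma~\ref{lem:groupoid}(ii). Hence $F(\omega)+\gamma\subseteq F(\omega')$, and the inverse arrow yields the other inclusion.

(c) If $\gamma$ is the degree and $\chi\in F(\omega)$, then $\chi+\Z\gamma\subseteq\Spec(U)$ by (b).
\end{proof}

The next proposition leads back from the groupoid to the algebra. For a projection $p\in\cZ$ we regard $\cM p$ and $\cZ p=C(p)$ as von Neumann algebras on $p\cH$. The commutant of $\cM p$ is $p\cN p$.

\begin{prop}\label{prop:comm} {\rm(Commutation Criterion)}
Let $t\in T$, let $p\in\cZ$ be a non-zero projection, and let $w\in C(p)$ be a unitary element with
\[ w(\omega')=\gamma(t)w(\omega)\quad\text{ for }\quad(\omega',\gamma,\omega)\in\cR_p. \]
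Then the unitary operator $v:=U_tw^*$ on $p\cH$ belongs to $\cM p$.
\end{prop}

\begin{proof}
Let $E\subseteq\T$ be closed and write $E_\eps$ for its open $\eps$-neighborhood in $\T$. Let $x\in p\cN(K)p$ with $K$ compact. By (S3), $x$ is a finite sum of non-zero elements $y\in q'\cN(L)q$, where $q,q'\subseteq p$ are clopen, $L$ is compact, and each of the sets $w(q)$, $w(q')$, $\{\gamma(t):\gamma\in L\}$ has diameter less than $\eps$. For such a summand, Lemma~\ref{lem:groupoid}(i) provides an arrow $(\omega',\gamma,\omega)\in q'\times L\times q$. The functional calculus for the commuting operators $U_t$ and $w$, together with (S2), gives
\[ y\cH_v(E)\subseteq y\cH_{U_t}\big(w(\omega)E_\eps\big)
\subseteq q'\cH_{U_t}\big(\gamma(t)w(\omega)E_{2\eps}\big)
= q'\cH_{U_t}\big(w(\omega')E_{2\eps}\big)\subseteq\cH_v(E_{3\eps}). \]
Thus $x\cH_v(E)\subseteq\bigcap_{\eps>0}\cH_v(E_{3\eps})=\cH_v(E)$. By the density in (S3), the $*$-algebra $p\cN p$ leaves all $\cH_v(E)$ invariant, and hence commutes with $v$.
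\end{proof}

\section{Irreducible representations with aperiodic spectrum}\label{sec:irr}

\begin{defn}
The {\it period group} of a closed set $S\subseteq\Gamma$ is the closed subgroup
\[ \Per(S):=\{\gamma\in\Gamma: S+\gamma=S\}. \]
We write $\Per(S)^\perp\subseteq T$ for its annihilator and call $S$ {\it aperiodic} if $\Per(S)=\{0\}$.
\end{defn}

\begin{thm}\label{thm:irr} {\rm(Aperiodic Irreducibility Theorem)}
Let $\pi^\sharp$ be a factor representation of $G\rtimes_\alpha T$ and $S:=\Spec(U)$. Then
\[ U_t\in\pi(G)''\quad\text{ for }\quad t\in\Per(S)^\perp. \]
If $S$ is aperiodic, then $\pi(G)''=\pi^\sharp(G^\sharp)''$, so that $\pi$ is irreducible whenever $\pi^\sharp$ is.
\end{thm}

\begin{proof}
Here $\Omega$ consists of one point $\omega$, and $F(\omega)=S$. By Lemma~\ref{lem:fiber}(b), every arrow has its degree in $\Per(S)$. For $t\in\Per(S)^\perp$ we can therefore apply Proposition~\ref{prop:comm} with $p=w=\1$.
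\end{proof}

A non-empty closed subset of $[0,\infty)$ is aperiodic, so that this contains Neeb's theorem. The conclusion cannot be improved for any $S$:

\begin{thm}\label{thm:sharp}
For every non-empty closed set $S\subseteq\Gamma$, there exist a Banach--Lie group $G$ with a continuous $T$-action and an irreducible representation $\pi^\sharp$ of $G\rtimes T$ such that
\[ \Spec(U)=S\quad\text{ and }\quad\{t\in T:U_t\in\pi(G)''\}=\Per(S)^\perp. \]
In particular, $\pi$ is reducible if $S$ has a non-zero period.
\end{thm}

\begin{proof}
On $\ell^2(S)$ we define $U_t\delta_s:=s(t)\delta_s$ and $L_\gamma\delta_s:=\delta_{s+\gamma}$ for $\gamma\in\Per(S)$. Then $\Spec(U)=S$ and $U_tL_\gamma U_t^*=\gamma(t)L_\gamma$. Hence $U$ normalizes the abelian von Neumann algebra $\cN$ generated by the $L_\gamma$, and $U_t\in\cM:=\cN'$ if and only if $t\in\Per(S)^\perp$. An operator commuting with $U_T$ is diagonal, and for $x\in\cN$ the entry $\langle x\delta_s,\delta_s\rangle$ does not depend on $s$. Therefore $(\cM^\sharp)'=\cN\cap U_T'=\C\1$. Now apply Remark~\ref{rem:group} to $(\cM,U)$.
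\end{proof}

It follows that all irreducible representations with $\Spec(U)\subseteq S$ restrict irreducibly if and only if $S$ contains no coset of a non-trivial subgroup. For general representations this condition has the following consequence.

\begin{prop}\label{prop:center}
If $\Spec(U)$ contains no coset of a non-trivial subgroup, then $\pi^\sharp(G^\sharp)''$ is generated by $\pi(G)$ and the center $\cZ$ of $\pi^\sharp(G^\sharp)''$.
\end{prop}

\begin{proof}
Consider the covariant pair with $\cM:=(\pi(G)\cup\cZ)''$, for which $\cM^\sharp=\pi^\sharp(G^\sharp)''$. As $\cN$ commutes with $\cZ$, every arrow ends where it starts. For $p=z(O)\neq 0$ with $O$ relatively compact, all arrows in $\cR_p$ therefore have degree $0$ (Lemma~\ref{lem:fiber}(c)). Proposition~\ref{prop:comm} yields $U_tp\in\cM p\subseteq\cM$, and these projections $p$ increase to $\1$.
\end{proof}

\begin{rem}
(a) Let $T$ be any topological group, let $\pi^\sharp$ be a factor representation, and let $j$ be a continuous homomorphism from a locally compact abelian group into the center of $T$. For the pair $(\pi(G)'',U\circ j)$, the projections $z(O)$ commute with $U_T$. They are thus central in $\pi^\sharp(G^\sharp)''$, and all fiber spectra equal $S:=\Spec(U\circ j)$. The proof of Theorem~\ref{thm:irr} then gives $U_{j(l)}\in\pi(G)''$ for $l\in\Per(S)^\perp$. For a topological vector space $T$ we obtain $\pi(G)''=\pi^\sharp(G^\sharp)''$ as soon as the lines on which $U$ has aperiodic spectrum span a dense subspace.

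(b) Non-abelian locally compact groups $T$ give no further cases for conditions of the form ``$U$ is supported in the closed subset $S$ of the unitary dual''. Taking $G$ trivial shows that such a condition can force irreducibility of $\pi$ only if $S$ consists of characters, and then $U$ factors through an abelian quotient.

(c) Our conditions are optimal among conditions on the set $\Spec(U)$. We do not attempt a classification in terms of finer invariants of $U$, such as its measure class and multiplicities.
\end{rem}

\section{The exact range of the Borchers--Arveson Theorem}\label{sec:BA}

Let $\cF$ be the set of finite subsets of $\N=\{1,2,\dots\}$. For a sequence $(\lambda_k)$ in $\Gamma$ and $I\in\cF$ we put $\lambda_I:=\sum_{k\in I}\lambda_k$, with $\lambda_\emptyset=0$.

\begin{defn}\label{def:adm}
An {\it IP-difference set} is a set $\{a_I-b_J:I,J\in\cF\}\subseteq\Gamma$, where
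\[ a_I,\,b_I\in\lambda_I+C\quad\text{ for all }\quad I\in\cF, \]
with a compact set $C\subseteq \Gamma$ and a sequence $(\lambda_k)$ which is not contained in any compact set. A closed set $S\subseteq\Gamma$ is {\it admissible} if it contains neither an IP-difference set nor a coset of a non-trivial subgroup.
\end{defn}

For $\Gamma=\R^d$ the second requirement is redundant: for $\gamma\ne0$, the set $s+\Z\gamma$ is an IP-difference set with $\lambda_k=k\gamma$.

\begin{lem}\label{lem:rec}
Let $(\cM,U)$ be a covariant pair for which $\Spec(U)$ contains no IP-difference set, and let $O$ be a relatively compact open set meeting $\Spec(U)$. Then $\cR_p$ is compact for some non-empty clopen set $p\subseteq z(O)$.
\end{lem}

\begin{proof}
Suppose not. Then, for every non-empty clopen $p\subseteq z(O)$, the degrees of the arrows in $\cR_p$ are not contained in a compact set. Choose compact $0$-neighborhoods $K_n$, $n\geq0$, with $K_n+K_n\subseteq K_{n-1}$ for $n\geq 1$, so that $K_1+\dots+K_n\subseteq K_0$.

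Put $p_0:=z(O)$. Given a non-empty clopen set $p_{n-1}\subseteq p_0$, choose an arrow in $\cR_{p_{n-1}}$ whose degree $\lambda_n$ lies outside $\bigcup_{k<n}(\lambda_k+K_0)$, and set
\[ p_n:=p_{n-1}\cap r(-\lambda_n-K_n,\,p_{n-1}). \]
By Lemma~\ref{lem:groupoid}(ii),(iii), the clopen set $p_n$ contains the starting point of the chosen arrow, and
\begin{equation}\label{eq:step}
\text{from each point of $p_n$ there is an arrow into $p_{n-1}$ with degree in $\lambda_n+K_n$.}
\end{equation}
The sequence $(\lambda_n)$ has no cluster point, so it lies in no compact set.

By compactness there is a point $\omega\in\bigcap_np_n$. Let $I\in\cF$. Starting at $\omega$, we apply \eqref{eq:step} for the elements of $I$ in decreasing order. This is possible because the sets $p_n$ decrease. Composition gives an arrow
\[ (\omega_I,a_I,\omega)\in\cR\quad\text{ with }\quad\omega_I\in p_0,\quad a_I\in\lambda_I+K_0. \]
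By Lemma~\ref{lem:fiber}, the set $F(\omega_I)=F(\omega)+a_I$ contains a point $s_I\in\overline O$. Then $b_I:=a_I-s_I$ lies in $\lambda_I+K_0-\overline O$ and satisfies $-b_I\in F(\omega)$. For all $I,J\in\cF$ we arrive at
\[ a_I-b_J\in a_I+F(\omega)=F(\omega_I)\subseteq\Spec(U), \]
contrary to the hypothesis.
\end{proof}

We now need Gleason's Theorem (\cite{Gl58}): a continuous surjection from a compact Hausdorff space onto an extremally disconnected compact Hausdorff space has a continuous section. Recall that the Gelfand space of an abelian von Neumann algebra is extremally disconnected.

\begin{lem}\label{lem:local}
Let $(\cM,U)$ be a covariant pair with admissible spectrum. Then there is a non-zero projection $p\in\cZ$ such that $(\cM p,U|_{p\cH})$ has an inner implementation $V$ with $\Spec(V)\subseteq\Spec(U)$.
\end{lem}

\begin{proof}
Choose $O$ and $p\subseteq z(O)$ as in Lemma~\ref{lem:rec}. By Lemma~\ref{lem:fiber}(c) and the groupoid property, there is at most one arrow from a given point of $p$ to another. Since $\cR_p$ is compact, it projects homeomorphically onto a closed equivalence relation $\sim$ on $p$. In particular, the degree of an arrow in $\cR_p$ depends continuously on its two end points. The quotient $Y:=p/\!\sim$ is a compact Hausdorff space, and we view $C(Y)$ as a subalgebra of $C(p)$.

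We claim that
\[ C(Y)=\cZ p\cap\cM p. \]
Proposition~\ref{prop:comm}, with $t=e$, shows that all unitary elements of $C(Y)$ lie in $\cM p$. Conversely, a projection $q\in\cZ p\cap\cM p$ commutes with $p\cN p$, so that $(p-q)\cN q=\{0\}$. No arrow leads from $q$ to $p\setminus q$, and thus $q\in C(Y)$. As a von Neumann algebra is the norm closed span of its projections, the claim follows.

Hence $Y$ is extremally disconnected. By Gleason's Theorem there is a continuous map $\sigma\colon p\to p$ which is constant on equivalence classes and satisfies $\sigma(\omega)\sim\omega$. Let $\varphi(\omega)$ be the degree of the arrow from $\sigma(\omega)$ to $\omega$. Then $\varphi\colon p\to\Gamma$ is continuous, and the uniqueness of arrows implies
\[ \varphi(\omega')=\gamma+\varphi(\omega)\quad\text{ for }\quad(\omega',\gamma,\omega)\in\cR_p. \]
Since $\varphi(p)$ is compact, $W_t(\omega):=\varphi(\omega)(t)$ defines a norm continuous unitary representation of $T$ in $\cZ p$. By Proposition~\ref{prop:comm}, the representation $V_t:=U_tW_t^*$ on $p\cH$ takes values in $\cM p$. It is an inner implementation because $W_t$ commutes with $\cM p$.

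Finally, let $\chi\notin\Spec(U)$ and $\omega\in p$. From
\[ F(\omega)-\varphi(\omega)=F(\sigma(\omega))\subseteq\Spec(U) \]
we obtain an open set $O'\ni\chi+\varphi(\omega)$ with $\omega\notin z(O')$. Choose a clopen neighborhood $q\subseteq p\setminus z(O')$ of $\omega$ and an open set $O''\ni\chi$ with $O''+\varphi(q)\subseteq O'$. The restriction of $W$ to $q\cH$ has spectrum in $\varphi(q)$, so that the joint spectral measure of $V$ and $W$ gives
\[ q\cH_V(O'')\subseteq q\cH_U(O')\subseteq qz(O')\cH=\{0\}. \]
Finitely many such sets $q$ cover $p$. Intersecting the corresponding sets $O''$, we see that $\chi\notin\Spec(V)$.
\end{proof}

For the converse we perturb the infinite tensor product action $\bigotimes_k\Ad\,\mathrm{diag}(1,\lambda_k(t))$ in its trace representation, once from the left and once from the right.

\begin{prop}\label{prop:counter}
If the closed set $S$ contains an IP-difference set, then there is a covariant pair $(\cM,U)$ with $\Spec(U)\subseteq S$ which has no inner implementation.
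\end{prop}

\begin{proof}
Let $a_I,b_I,\lambda_k,C$ be as in Definition~\ref{def:adm}. Under the symmetric difference $\triangle$, the set $\cF$ is an abelian group, so that $\ell^\infty(\cF)$ has an invariant mean $m$. We let $\ell^\infty(\cF)$ act diagonally on $\ell^2(\cF)$ and put $\rho_L\delta_I:=\delta_{I\triangle L}$. The finite sums $\sum_Ld_L\rho_L$ with $d_L\in\ell^\infty(\cF)$ form a $*$-algebra $\cA$ with the tracial state
\[ \tau\Big(\sum_Ld_L\rho_L\Big):=m(d_\emptyset). \]
Let $\cH$ be its GNS space and $\cM$ the von Neumann algebra generated by the left multiplications. Then $\tau$ extends to a normal tracial state on $\cM$. Define unitary elements $u_t,v_t\in\ell^\infty(\cF)$ by $u_t(I):=a_I(t)$ and $v_t(I):=b_I(t)$. The formula
\[ U_tx:=u_txv_t^*,\qquad x\in\cA, \]
defines a homomorphism $U\colon T\to\U(\cH)$, and $U_t$ induces the automorphism $\Ad u_t$ of $\cM$.

For $x=d\rho_L$ we have
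\[ U_tx=w^L_tx\quad\text{ with }\quad w_t^L(I):=(a_I-b_{I\triangle L})(t). \]
For fixed $L$, the differences $\lambda_I-\lambda_{I\triangle L}=\sum_{k\in L}\pm\lambda_k$ take only finitely many values. The characters $a_I-b_{I\triangle L}$, $I\in\cF$, therefore lie in a compact subset of $S$. It follows that $t\mapsto w_t^L$ is norm continuous, so that $U$ is continuous. It also follows that $\int f(t)w^L_t\,dt=0$ whenever $\widehat f$ vanishes on $S$. Then $\int f(t)U_t\,dt=0$ for all such $f$, which means that $\Spec(U)\subseteq S$.

Suppose that $V$ is an inner implementation. With $\rho_k:=\rho_{\{k\}}$ and $c_{k,I}:=a_I-a_{I\triangle\{k\}}$ we obtain
\[ \psi_k(t):=\tau(V_t\rho_kV_t^*\rho_k)=\tau(u_t\rho_ku_t^*\rho_k)=m\big(I\mapsto c_{k,I}(t)\big). \]
As $\rho_k^2=\1$, we have $|\psi_k(t)-1|\le2\|V_t-\1\|_2$, where $\|\cdot\|_2$ is the $L^2$-norm of $\tau$. Choose $0\le f\in C_c(T)$ with integral $1$ such that $\|V_t-\1\|_2\le\frac14$ on its support. Since $c_{k,I}\in\pm\lambda_k+C-C$, the element $I\mapsto c_{k,I}(t)$ of $\ell^\infty(\cF)$ is norm continuous in $t$. We may thus interchange $m$ with the integral and find
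\[ \big|m\big(I\mapsto\widehat f(c_{k,I})\big)\big|=\Big|\int_T f(t)\psi_k(t)\,dt\Big|\geq\tfrac12\quad\text{ for all }k. \]
For each $k$, some $c_{k,I}$ therefore lies in the compact set $D:=\{|\widehat f|\geq\frac13\}$. Hence $\lambda_k$ or $-\lambda_k$ lies in $D+C-C$ for every $k$, which contradicts the assumption on $(\lambda_k)$.
\end{proof}

\begin{thm}\label{thm:BA} {\rm(Characterization of the Borchers--Arveson spectra)}
For a locally compact abelian group $T$ and a closed set $S\subseteq\widehat T$, the following are equivalent:
\begin{description}
\item[\rm(i)] $S$ is admissible.
\item[\rm(ii)] Every covariant pair $(\cM,U)$ with $\Spec(U)\subseteq S$ has an inner implementation $V$ with $\Spec(V)\subseteq\Spec(U)$.
\item[\rm(iii)] Every covariant pair $(\cM,U)$ with $\Spec(U)\subseteq S$ has an inner implementation.
\item[\rm(iv)] For every topological group $G$ with a continuous $T$-action and every unitary representation $\pi^\sharp$ of $G^\sharp$ with $\Spec(U)\subseteq S$, the restriction $\pi=\pi^\sharp|_G$ extends to a unitary representation of $G^\sharp$ with the same commutant as $\pi$.
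\end{description}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Call a central projection $c$ of $\cM$ {\it good} if it is non-zero, commutes with $U_T$, and $(\cM c,U|_{c\cH})$ has an inner implementation with spectrum in $\Spec(U)$.

Let $p$ and $V$ be as in Lemma~\ref{lem:local}, and let $c$ be the projection onto $[\cN p\cH]$, i.e., the central support of $p$ in $\cN$. It commutes with $U_T$, and $\cM c\to\cM p$, $x\mapsto xp$, is an $\Ad U$-equivariant isomorphism of von Neumann algebras. Such an isomorphism preserves the continuity of unitary representations and the integrals $\int f(t)V_t\,dt$, hence also spectra. Pulling back $V$, we see that $c$ is good.

Now choose a maximal orthogonal family $(c_i)$ of good projections. If $c':=\1-\sum_ic_i$ were non-zero, then the pair $(\cM c',U|_{c'\cH})$ would have admissible spectrum contained in $\Spec(U)$, and the preceding paragraph would produce a good projection below $c'$. Hence $\sum_ic_i=\1$, and the direct sum of the corresponding inner implementations proves (ii).

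(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Leftrightarrow$ (iv): An extension $(g,t)\mapsto\pi(g)V_t$ has commutant $\pi(G)'$ exactly when $V_T\subseteq\pi(G)''$. The equivalence thus follows from Remark~\ref{rem:group}.

(iii) $\Rightarrow$ (i): By Proposition~\ref{prop:counter}, $S$ contains no IP-difference set. Suppose that it contains a coset of a non-trivial subgroup. The proof of Theorem~\ref{thm:sharp}, applied to the closure of this coset, gives a representation $U$ with spectrum in $S$ which acts non-trivially on an abelian von Neumann algebra. This pair has no inner implementation.
\end{proof}

\begin{rem}
(a) An inner implementation commutes with $U$, because $U_tV_sU_t^*=V_tV_sV_t^*=V_s$. For admissible spectra we thus have a factorization $U_t=V_tW_t$ with a representation $W$ in the center of $\pi^\sharp(G^\sharp)''$, just as for positive energy (\cite[\S2.1]{NR21}).

(b) The counterexamples do not depend on non-separability. In Proposition~\ref{prop:counter}, let $\cB\subseteq\cA$ be the $*$-algebra generated by all $u_s\rho_Lv_s^*$. It contains $\rho_L$ and $u_tv_t^*$. It is invariant under $\Ad u_t$, since
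\[ u_t(u_s\rho_Lv_s^*)u_t^*=(u_{ts}\rho_Lv_{ts}^*)(u_tv_t^*)^*, \]
and hence also under $U_t$. The same proof therefore applies to $\cB$, whose GNS space is separable if $T$ is separable.
\end{rem}

\section{Some classes of admissible sets}\label{sec:ex}

We begin with the classical case.

\begin{ex}
Let $S\subseteq\R^d$ be a closed cone, not necessarily convex, with $S\cap-S=\{0\}$. Suppose that it contains an IP-difference set. Then $x_k:=a_{\{k\}}-b_\emptyset$ and $y_k:=a_\emptyset-b_{\{k\}}$ are unbounded sequences in $S$ with bounded sum. Along a subsequence, $x_k/\|x_k\|$ and $y_k/\|x_k\|$ converge to opposite unit vectors in $S$, which is impossible. Thus $S$ is admissible, and Theorem~\ref{thm:BA} contains the Borchers--Arveson Theorem and its version for the forward light cone.
\end{ex}

\begin{prop}
Let $S\subseteq\R$ be closed. If $S\cap(S-h)$ is bounded below for every $h>0$, then $S$ is admissible.
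\end{prop}

\begin{proof}
Suppose that $S$ contains an IP-difference set. If $(\lambda_k)$ is unbounded above, pick $I,I'$ with $h:=a_{I'}-a_I>0$. The numbers $a_I-b_{\{k\}}\in S\cap(S-h)$ are then unbounded below. Otherwise $(\lambda_k)$ is unbounded below, and we use $h:=b_J-b_{J'}>0$ and the numbers $a_{\{k\}}-b_J$.
\end{proof}

This applies to $[0,\infty)\cup\{-e_n:n\in\N\}$ whenever $e_{n+1}-e_n\to\infty$, a spectrum which is unbounded in both directions.

\begin{thm}\label{thm:alg}
A real algebraic set $S\subseteq\R^d$ is admissible if and only if it contains no affine line.
\end{thm}

\begin{proof}
A line is a coset, so that the condition is necessary. If $S$ is not admissible, it contains an IP-difference set. Let $A$ and $B$ be the Zariski closures of $\{a_I:I\in\cF\}$ and $\{b_I:I\in\cF\}$. Taking closures in one variable at a time gives $A-B\subseteq S$. For large $R$, the semialgebraic set
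\[ \{(a,b)\in A\times B:\|a-b\|\le R\} \]
contains all $(a_I,b_I)$ and is therefore unbounded. By curve selection at infinity (\cite[Ch.~2]{BCR98}), it contains a semialgebraic curve $(a(\theta),b(\theta))$, $\theta\geq\theta_0$, with $\|a(\theta)\|\to\infty$. A semialgebraic function of one variable is eventually $C^1$ and of constant sign, and it converges at infinity if it is bounded. Hence $a'$ is eventually non-zero, $a-b$ converges to a point $s$, and $a'/\|a'\|$ converges to a unit vector $v$. We reparametrize the curve by the arc length of $a$. For every $h\in\R$ we then have
\[ s+hv=\lim_{\theta\to\infty}\big(a(\theta+h)-b(\theta)\big)\in S.\qedhere \]
\end{proof}

\begin{ex}
For $m>0$, the two-sheeted mass hyperboloid $\{(p_0,\mathbf p):p_0^2-\|\mathbf p\|^2=m^2\}$ contains no line, because a non-zero lightlike vector is never orthogonal to a timelike one. The same is then true for a finite union of such hyperboloids. A representation of the translation group with spectrum in such a union therefore has an inner implementation on every von Neumann algebra which it normalizes, although both signs of the energy are allowed.
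\end{ex}

For compact groups $T$, the perturbations in Definition~\ref{def:adm} can be removed.

\begin{prop}\label{prop:compact}
Let $T$ be compact. Then $S\subseteq\Gamma$ is admissible if and only if it contains no set
\begin{equation}\label{eq:riesz}
\{s+\lambda_I-\lambda_J:I,J\in\cF\}\quad\text{ with }\quad s\in\Gamma\text{ and all }\lambda_k\ne0.
\end{equation}
\end{prop}

\begin{proof}
If $(\lambda_k)$ takes infinitely many values, then \eqref{eq:riesz} is an IP-difference set. Otherwise some value $\gamma$ occurs infinitely often, and \eqref{eq:riesz} contains $s+\Z\gamma$.

Conversely, a coset $s+\Z\gamma$ with $\gamma\neq0$ is of the form \eqref{eq:riesz}. Suppose that $S$ contains an IP-difference set. Passing to a subsequence, we may assume that $\lambda_I\ne0$ for all $I\neq\emptyset$. As $C$ is finite, Hindman's finite unions theorem (\cite{Hi74}) provides pairwise disjoint non-empty sets $I_0,I_1,\ldots\in\cF$ such that $(a_I-\lambda_I,b_I-\lambda_I)$ has a constant value $(c,c')$ on all their non-empty finite unions $I$. Put $\mu_k:=\lambda_{I_k}$. Using the unions which contain $I_0$, we obtain $c-c'+\mu_I-\mu_J\in S$ for all $I,J\in\cF$.
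\end{proof}

For $\Gamma=\Z$ one can make $(\lambda_k)$ lacunary by changing signs and grouping terms. The condition then says that $S$ contains no translate of the Fourier support of an infinite Riesz product, which is the condition of Host and Parreau (\cite{HP79}). Our last example shows that Proposition~\ref{prop:compact} does not extend to $T=\R$.

\begin{ex}
Let $Q:=\{(0,0),(1,0),(-1,1),(0,1)\}$, and let $S\subseteq\R$ be the closed set of all numbers
\[ \sum_{k\geq1}n_k10^k-\sum_{k\geq1}m_k10^{-k},\qquad(n_k,m_k)\in Q,\quad n_k=0\text{ for almost all }k. \]
It contains the IP-difference set given by $a_I=\sum_{k\in I}10^k$ and $b_I=\sum_{k\in I}(10^k+10^{-k})$.

On the other hand, suppose that $x+x''=2x'$ for three elements of $S$. In $x+x''-2x'$, the first sums contribute an integer and the second sums a number of modulus at most $\frac29$, so that both contributions vanish. All coefficients have modulus at most $4$, so they vanish individually. As $Q$ is the vertex set of a parallelogram, this forces $x=x'=x''$. Thus $S$ contains no non-trivial arithmetic progression of length three.

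Consequently $\pi(G)''=\pi^\sharp(G^\sharp)''$ for every factor representation with spectrum in $S$ (Theorem~\ref{thm:irr}), and yet the Borchers--Arveson Theorem fails for $S$ (Theorem~\ref{thm:BA}).
\end{ex}

\end{document}
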